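\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CPS}{\Sigma\textnormal{Kol}(3,1)}

\begin{document}

\title{Kolakoski-(3,1) is a (deformed) model set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baake and Sing showed that the Kolakoski sequence on $\{1,3\}$ is a
deformation of a regular generic model set, and hence pure point
diffractive. We prove this without determining the window. Cutting one
prototile in two makes the inflation rule mirror symmetric. The distance from
a point to the nearest vertex then follows an integer recursion, which dies
out because the inflation factor exceeds $2$. The model set property and
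genericity follow together.
\end{abstract}
\maketitle

\section{Introduction}

Split the sequence below into its \textit{runs}, the maximal blocks of equal
letters, and record their lengths. The sequence reappears:
\begin{equation*}
\begin{array}{cccccccccc}
\underbrace{333} & \underbrace{111} & \underbrace{333} & \underbrace{1} &
\underbrace{3} & \underbrace{1} & \underbrace{333} & \underbrace{111} &
\underbrace{333} & \ldots \\
3 & 3 & 3 & 1 & 1 & 1 & 3 & 3 & 3 & \ldots
\end{array}
\end{equation*}
For distinct positive integers $p$ and $q$, the sequence over $\{p,q\}$ that
starts with $p$ and reproduces itself in this way is the \textit{Kolakoski
sequence} Kol$(p,q)$, after~\cite{Kol65}. For Kol$(2,1)$, even the existence
of letter frequencies is open. When $p$ and $q$ have the same parity, a
primitive substitution is available; see~\cite{CH26} for a recent account.

Baake and Sing~\cite{BS04} proved that the substitution behind Kol$(3,1)$
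generates a regular generic model set, called $\CPS$, and that Kol$(3,1)$ is a
pure point diffractive deformation of it. They construct the fractal boundary
of the window and show, with nested rhombi, that it is a simple curve. They
then find a periodic tiling by the window, compare densities, and obtain
genericity from a separate limit argument.

Other routes go through the general theory of Pisot substitutions. As noted
in~\cite{BS04}, the balanced pair algorithm~\cite{SS02} confirms pure point
spectrum. By a theorem of Lee~\cite{Lee07}, this gives a model set up to points
on the boundary of the window, which leaves genericity open. There is also a
finiteness condition for substitutions, which can be decided by computing a
finite graph~\cite{ST09}. Closest to our setting, Akiyama and
Mercat~\cite{AM18} characterize pure point spectrum by the existence of an
inner point. By means of an automaton of algebraic relations, they verify
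this for a family that contains the auxiliary substitution $\tau$ used below.

Our aim is a direct proof of the three theorems of~\cite{BS04}, with no figure,
graph or automaton, and with no numerical input beyond the fact that the
inflation factor $\alpha$ exceeds $2$. There are two steps. First, we show that
high powers of $\alpha$ move every element of $\ZZ[\alpha]$ into $\CPS$.
Second, we deduce that membership in $\CPS$ is locally constant in internal
space, which is just the statement that $\CPS$ is a generic model set. The only
outside result needed for the model set theorem is Lebesgue's density theorem.
For diffraction we quote, as does~\cite{BS04}, two general facts on regular
model sets.

\smallskip
\noindent
\textsc{Remark}: Several ingredients are borrowed. The windows are Rauzy
fractals~\cite{Rau82}. That finiteness of expansions~\cite{FS92} makes the
origin an inner point is due, for greedy $\beta$-expansions, to
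Akiyama~\cite{Aki99} and Praggastis~\cite{Pra99}. The coordinates in
Lemma~\ref{lem:integers} are those of shift radix systems~\cite{Hol96,ABBPT05}.
The lemma itself is an instance of the finiteness of symmetric shift radix
systems, which Akiyama and Scheicher~\cite{AS07} classified in dimension two;
we include a proof. The linear deformation is the one from~\cite{BS04}. What we
add is the link between Kol$(3,1)$ and symmetric expansions
(Lemma~\ref{lem:nearest}), and the short path from there to the theorems.

\section{Kol$(3,1)$ as inflation tiling}

We use the setting of~\cite{BS04}. Two consecutive letters $m,n$ of Kol$(3,1)$,
the first at an even position (counting from $0$), prescribe the runs $3^m1^n$.
On the blocks $A=33$, $B=31$ and $C=11$, this is the substitution
\begin{equation*}
\sigma:\quad A\mapsto ABC,\qquad B\mapsto AB,\qquad C\mapsto B.
\end{equation*}
Iterating it on the seed $B|A$ gives a bi-infinite fixed point
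$w=\ldots ABCAB|ABCABB\ldots$, and spelling out the blocks of $w$ gives the
bi-infinite Kol$(3,1)$. Each letter occurs in $w$ with bounded gaps, since each
of the words $\sigma^3(A)$, $\sigma^3(B)$, $\sigma^3(C)$ contains all three.

The characteristic polynomial of $\sigma$ is $x^3-2x^2-1$. It has no rational
root, so it is irreducible. The equation $x^2(x-2)=1$ has exactly one real
solution $\alpha$, and
\begin{equation}\label{eq:alpha}
\alpha=2+\alpha^{-2}>2 .
\end{equation}
The other two roots $\beta,\overline{\beta}$ satisfy
$|\beta|^2=\alpha^{-1}<1$. Put $L=\ZZ[\alpha]$. Since
$\alpha^{-1}=\alpha^2-2\alpha$, we have $\alpha L=L$.

Represent the letters by intervals, or \textit{tiles}, with the bond lengths
\begin{equation*}
\ell_A=\alpha^2-\alpha=\alpha+\alpha^{-1},\qquad \ell_B=\alpha,\qquad \ell_C=1,
\end{equation*}
which form a $\ZZ$-basis of $L$. Then $w$ becomes a tiling of $\RR$, with the
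seam at $0$. Let $\Sigma_i\subset L$ be the set of left endpoints of the tiles
of type $i\in\{A,B,C\}$, and let
\begin{equation*}
\Sigma=\CPS=\Sigma_A\cup\Sigma_B\cup\Sigma_C .
\end{equation*}
We have $\alpha\ell_A=\ell_A+\ell_B+\ell_C$, $\alpha\ell_B=\ell_A+\ell_B$ and
$\alpha\ell_C=\ell_B$. So multiplication by $\alpha^n$ carries each tile of
type $j$ onto a string of tiles that spells $\sigma^n(j)$. In other words,
\begin{equation}\label{eq:inflate}
\Sigma_i=\bigcup_{j}\;\bigcup_{d\in D^{(n)}_{ij}}(\alpha^n\Sigma_j+d)
\qquad(n\ge1),
\end{equation}
where the finite set $D^{(n)}_{ij}\subset L$ lists the positions of $i$ in
$\sigma^n(j)$.

Now cut every tile of type $A$ at distance $\alpha$ from its left end. In the
finer tiling, call a tile $a$, $b$ or $c$ according to whether its length is
$\alpha$, $\alpha^{-1}$ or $1$. Thus $A=ab$, $B=a$ and $C=c$, and the set of
vertices is
\begin{equation*}
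V=\Sigma\cup(\Sigma_A+\alpha)\subset L .
\end{equation*}
A tile $A$ inflates to $ABC$, where the part $AB$ has length $\alpha^2$. So its
left piece inflates to $AB$, just as a tile $B$ does, and its right piece
inflates to $C$. Hence $\alpha V\subset\Sigma$, and the finer tiling has the
inflation rule
\begin{equation*}
\tau:\quad a\mapsto aba,\qquad b\mapsto c,\qquad c\mapsto a .
\end{equation*}
The point of the cut is that all three images are palindromes.

\begin{lem}\label{lem:nearest}
If $v$ is a point of $V$ nearest to $x\in\RR$, then one of $\alpha v$,
$\alpha v+\alpha$, $\alpha v-\alpha$ is a point of $V$ nearest to $\alpha x$.
\end{lem}

\begin{proof}
Let $I$ be a tile of the finer tiling that contains $x$ and has $v$ as an
endpoint. Then $\alpha x$ lies in the closed half of $\alpha I$ that ends at
$\alpha v$. The set $V\cap\alpha I$ contains both endpoints of $\alpha I$ and
is symmetric about the midpoint. Therefore, this half also contains a point of
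$V$ nearest to $\alpha x$. By the rule $\tau$, the only points of $V$ in this
half are $\alpha v$ and, if $I$ is of type $a$, the point at distance $\alpha$
from it.
\end{proof}

\section{Internal Space and Finiteness}

Let $x\mapsto x^{\star}$ be the ring homomorphism $L\to\CC$ with
$\alpha^{\star}=\beta$, and set
\begin{equation*}
\varGamma=\{(x,x^{\star})\mid x\in L\}\subset\RR\times\CC .
\end{equation*}
The generators $(\alpha^k,\beta^k)$, $k=0,1,2$, are linearly independent over
$\RR$, because no nonzero polynomial of degree at most $2$ vanishes at
$\alpha$, $\beta$ and $\overline{\beta}$. So $\varGamma$ is a lattice. The
group $L^{\star}$ is dense in $\CC$, as it contains the arbitrarily fine
lattices $\beta^n(\ZZ+\ZZ\beta)$. This is the cut-and-project scheme
of~\cite{BS04}, with \textit{internal space} $\CC$.

For bounded $W\subset\CC$, the set
\begin{equation*}
\varLambda(W)=\{x\in L\mid x^{\star}\in W\}
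\end{equation*}
is uniformly discrete. It is a \textit{model set} if its \textit{window} $W$
has non-empty interior. The model set is \textit{regular} if $\partial W$ has
Lebesgue measure $0$, and \textit{generic} if
$\partial W\cap L^{\star}=\varnothing$.

\begin{lem}\label{lem:bounded}
The sets $\Sigma^{\star}$ and $V^{\star}$ are bounded.
\end{lem}

\begin{proof}
Every tile lies in the $n$-fold inflation of one of the two tiles at the seam,
for some $n$. So every $x\in\Sigma$ has the form
$x=\alpha^nu+\sum_{k<n}\alpha^kd_k$, with $u\in\{0,-\alpha\}$ and
$d_k\in\{0,\alpha^2-\alpha,\alpha^2\}$. This gives
$|x^{\star}|\le1+2/(1-|\beta|)$. Finally,
$V^{\star}\subset\Sigma^{\star}+\{0,\beta\}$.
\end{proof}

The next lemma contains all the arithmetic that we need.

\begin{lem}\label{lem:integers}
Let $y_0,y_1,\ldots\in L$ satisfy $|y_n|\le\frac12$ and
$y_{n+1}-\alpha y_n\in\ZZ$ for all $n$. Then $y_n=0$ for all $n$ beyond a bound
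that depends only on $y_0$.
\end{lem}

\begin{proof}
The numbers $\alpha^{-1},\alpha^{-2},1$ form a $\ZZ$-basis of $L$.
By~(\ref{eq:alpha}), integers $m,m',m''$ satisfy
\begin{equation*}
\alpha\,(m\,\alpha^{-1}+m'\alpha^{-2}+m'')\equiv m'\alpha^{-1}+m''\alpha^{-2}
\pmod{\ZZ}.
\end{equation*}
Hence there is a single sequence of integers $m_0,m_1,\ldots$ with
\begin{equation}\label{eq:srs}
y_n=m_n\,\alpha^{-1}+m_{n+1}\,\alpha^{-2}+m_{n+2}\qquad(n\ge0).
\end{equation}
Put $M_n=\max(|m_n|,|m_{n+1}|)$. Since $\alpha^{-1}+\alpha^{-2}<\frac34$, we get
\begin{equation*}
|m_{n+2}|<\tfrac12+\tfrac34\max(M_n,1),\qquad\text{so}\qquad
|m_{n+2}|\le\max(M_n-1,\,1).
\end{equation*}
It follows that $M_{n+1}\le\max(M_n,1)$ and $M_{n+2}\le\max(M_n-1,1)$. Thus
$m_n\in\{0,\pm1\}$ for all $n\ge2M_0$.

For such $n$, each of the first two terms in~(\ref{eq:srs}) has modulus less
than $\frac12$. If $m_{n+2}=\pm1$, then $|y_n|\le\frac12$ requires both of them
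to have the sign opposite to $m_{n+2}$. That is,
\begin{equation*}
m_{n+2}\ne0\quad\Longrightarrow\quad m_n=m_{n+1}=-m_{n+2}\qquad(n\ge2M_0).
\end{equation*}
If $m_{n+3}\ne0$, this implication gives first $m_{n+1}=m_{n+2}\ne0$ and then
$m_{n+1}=-m_{n+2}$, which is absurd. So $m_n=0$, and hence $y_n=0$, for all
$n\ge2M_0+3$.
\end{proof}

\begin{prop}\label{prop:finite}
There is an integer $N\ge1$ such that $\alpha^Nx\in\Sigma$ for all $x\in L$
with $|x^{\star}|\le1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nearest}, we can choose points $v_n\in V$ nearest to
$\alpha^nx$ such that $v_{n+1}-\alpha v_n\in\alpha\ZZ$ for all $n\ge0$. Put
\begin{equation*}
y_n=(\alpha^nx-v_n)/\alpha\in L .
\end{equation*}
Then $y_{n+1}-\alpha y_n\in\ZZ$. Also $|y_n|\le\frac12$, because no tile of the
finer tiling is longer than $\alpha$.

By Lemma~\ref{lem:bounded}, $y_0^{\star}=(x^{\star}-v_0^{\star})/\beta$ is
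bounded independently of $x$. So $(y_0,y_0^{\star})$ lies in a fixed bounded
part of the lattice $\varGamma$, and only finitely many values of $y_0$ occur.
Lemma~\ref{lem:integers} now provides an $n$, independent of $x$, with $y_n=0$.
This means $\alpha^nx\in V$, whence $\alpha^{n+1}x\in\Sigma$.
\end{proof}

\section{$\CPS$ is regular and generic}

Let $\Omega_i$ be the closure of $\Sigma_i^{\star}$ in $\CC$, and let
$\Omega=\Omega_A\cup\Omega_B\cup\Omega_C$. These sets are non-empty, and they
are compact by Lemma~\ref{lem:bounded}.

\begin{prop}\label{prop:window}
Let $x\in L$ and $i\in\{A,B,C\}$. If $x\in\Sigma_i$, then $x^{\star}$ is an
inner point of $\Omega_i$. If $x\notin\Sigma_i$, then
$x^{\star}\notin\Omega_i$.
\end{prop}

\begin{proof}
Choose $k\ge0$ with $|x|\le\alpha^k$, and let $t\in L$ satisfy
$|t^{\star}|<\varepsilon:=|\beta|^{N+k+2}$. Proposition~\ref{prop:finite},
applied to $\alpha^{-N-k-2}\,t$, gives $t\in\alpha^{k+2}\Sigma$. The words
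\begin{equation*}
\sigma^2(A)=ABCABB,\qquad\sigma^2(B)=ABCAB,\qquad\sigma^2(C)=AB
\end{equation*}
all begin with $A$ and end with $B$. So the tiling reads $B|A$ at every point
of $\alpha^2\Sigma$. It therefore reads $\sigma^k(B)|\sigma^k(A)$ at $t$,
exactly as it does at $0$. This patch extends farther than $\alpha^k$ on either
side, and so
\begin{equation*}
x+t\in\Sigma_i\quad\Longleftrightarrow\quad x\in\Sigma_i .
\end{equation*}

Let $U$ be the open disc of radius $\varepsilon$ about $x^{\star}$. If
$x\in\Sigma_i$, we have shown that $U\cap L^{\star}\subset\Sigma_i^{\star}$.
Since $L^{\star}$ is dense, $U\subset\Omega_i$. If $x\notin\Sigma_i$, then $U$
misses $\Sigma_i^{\star}$, and hence misses its closure.
\end{proof}

\begin{prop}\label{prop:boundary}
Each boundary $\partial\Omega_i$ has Lebesgue measure $0$.
\end{prop}

\begin{proof}
Applying the star map to~(\ref{eq:inflate}) and taking closures, we obtain
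\begin{equation}\label{eq:IFS}
\Omega_i=\bigcup_{j}\;\bigcup_{d\in D^{(n)}_{ij}}(\beta^n\Omega_j+d^{\star})
\qquad(n\ge1).
\end{equation}
By Proposition~\ref{prop:window}, there are $r,R>0$ such that every $\Omega_j$
contains an open disc of radius $r$ and has diameter less than $R$. For each
$n$, a given point $z\in\partial\Omega_i$ lies in one of the pieces
in~(\ref{eq:IFS}). So the disc of radius $R|\beta|^n$ about $z$ contains an
open disc of radius $r|\beta|^n$ that lies in $\Omega_i$ and therefore avoids
$\partial\Omega_i$. Thus no point of $\partial\Omega_i$ is a density point of
$\partial\Omega_i$, and Lebesgue's density theorem gives the claim.
\end{proof}

\begin{theorem}\label{thm:generic}
We have $\CPS=\varLambda(\Omega)$ and $\Sigma_i=\varLambda(\Omega_i)$ for
$i\in\{A,B,C\}$. All four sets are regular generic model sets, and each window
is compact and equal to the closure of its interior.
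\end{theorem}

\begin{proof}
Proposition~\ref{prop:window} gives $\Sigma_i=\varLambda(\Omega_i)$ and
$\partial\Omega_i\cap L^{\star}=\varnothing$. It also shows that the interior
of $\Omega_i$ contains $\Sigma_i^{\star}$, so it is dense in $\Omega_i$.
Regularity is Proposition~\ref{prop:boundary}. All of this passes to the union,
since $\partial\Omega\subset\bigcup_i\partial\Omega_i$.
\end{proof}

\smallskip
\noindent
\textsc{Remarks}: For $n=1$, equation~(\ref{eq:IFS}) is the iterated function
system of~\cite{BS04}. Its solution in non-empty compact sets is unique, so our
windows are the same as theirs. We do not recover the facts that $\Omega$ is a
topological disc and that its boundary has an explicit parametrization. They
are tools in~\cite{BS04}, but are not part of the theorems there.

\smallskip
\noindent
The periodic tiling, another such tool, is now a consequence. The additive map
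$L\to\ZZ$ with $\ell_A,\ell_B,\ell_C\mapsto1$ restricts to a bijection
$\Sigma\to\ZZ$. So $L$ is the disjoint union of the sets $\Sigma+g$, where $g$
runs through the kernel $G=\ZZ(1-\alpha)+\ZZ\alpha^{-1}$. The group $G^{\star}$
is a lattice in $\CC$, because $\operatorname{Re}\beta=1-\frac{\alpha}{2}<0$
makes $\beta(1-\beta)$ non-real. By Theorem~\ref{thm:generic}, each point of
the dense set $L^{\star}$ lies in exactly one of the compact sets
$\Omega+g^{\star}$. Since this family is locally finite, it covers $\CC$, and
its members have disjoint interiors.

\section{Deformation and Diffraction}

A \textit{Delone set} is a uniformly discrete set $X\subset\RR$ with bounded
gaps in both directions. It is \textit{pure point diffractive} if its
\textit{autocorrelation}, the vague limit
\begin{equation*}
\gamma^{}_X=\lim_{s\to\infty}\frac1{2s}\sum_{x,y\in X\cap[-s,s]}\delta_{x-y},
\end{equation*}
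exists and has a pure point measure as its Fourier transform. A measure
$\gamma$ is \textit{norm almost periodic}~\cite{BM04} if, for every
$\varepsilon>0$, the $t\in\RR$ with
$\sup_{s}|\delta_t*\gamma-\gamma|([s,s+1])<\varepsilon$ form a relatively dense
set. Given a model set $\varLambda(W)$ and a continuous function
$\varphi:\CC\to\RR$ of compact support, the set
\begin{equation*}
\varLambda_{\varphi}(W)=\{x+\varphi(x^{\star})\mid x\in\varLambda(W)\}
\end{equation*}
is a \textit{deformed model set}, provided that it is Delone.

Write $\mu$ for Lebesgue measure on $\CC$ and $|\varGamma|$ for the covolume of
$\varGamma$. We quote two general facts.
\begin{itemize}
\item[(D1)] If $W$ is bounded and $\mu(\partial W)=0$, then $\varLambda(W)$ has
density $\mu(W)/|\varGamma|$; see~\cite{Sch98}.
\item[(D2)] If $W\ne\varnothing$ is compact and equal to the closure of its
interior, and $\mu(\partial W)=0$, then every deformed model set
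$\varLambda_{\varphi}(W)$ is pure point diffractive; see~\cite{BD00} or
\cite[Theorem~6]{BL05}. The case $\varphi=0$ goes back to~\cite{Hof95,Sch00}.
\end{itemize}

\begin{theorem}\label{thm:diffraction}
$\CPS$ is pure point diffractive. Its autocorrelation is a norm almost periodic
point measure whose support is a uniformly discrete subset of $\ZZ[\alpha]$.
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:generic} combined with (D2). The set
$\Sigma-\Sigma$ lies in the uniformly discrete set
$\varLambda(\Omega-\Omega)\subset L$. For $x\in L$, we have
$\Sigma\cap(\Sigma+x)=\varLambda(\Omega\cap(\Omega+x^{\star}))$. So (D1) gives
\begin{equation*}
\gamma^{}_{\Sigma}=\sum_{x\in L}f(x^{\star})\,\delta_x,\qquad
f(z)=\frac{\mu(\Omega\cap(\Omega+z))}{|\varGamma|},
\end{equation*}
where $f$ is continuous with compact support. For $t\in L$ with
$|t^{\star}|\le1$, the measure
$\delta_t*\gamma^{}_{\Sigma}-\gamma^{}_{\Sigma}$ lives on a fixed uniformly
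discrete set. Its coefficients $f(x^{\star}-t^{\star})-f(x^{\star})$ tend to
$0$ with $t^{\star}$, uniformly in $x$. Finally, by Lemma~\ref{lem:bounded},
$t^{\star}$ is as small as we like throughout the relatively dense set
$\alpha^n\Sigma$, once $n$ is large.
\end{proof}

It remains to change the bond lengths. We allow arbitrary ones, both for the
blocks and for the single letters. The seam stays at $0$, and the
\textit{position} of a block or letter is the left endpoint of its interval.

\begin{theorem}\label{thm:deform}
The following holds after multiplying all bond lengths by a suitable common
factor.
\begin{itemize}
\item[(a)] Give the blocks $A,B,C$ any positive bond lengths. There is a
function $\varphi$, linear on $\Omega$, such that the positions of the blocks
of type $i$ form the deformed model set $\varLambda_{\varphi}(\Omega_i)$, and
those of all blocks form $\varLambda_{\varphi}(\Omega)$.
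\item[(b)] Give the letters $1,3$ any positive bond lengths. Then the positions
of the $1$s, those of the $3$s, and those of all letters are deformed model
sets.
\end{itemize}
All these sets are pure point diffractive. In particular, this applies to the
bi-infinite Kol$(3,1)$ with equal bond lengths.
\end{theorem}

\begin{proof}
All sets in question are Delone, since blocks and letters recur with bounded
gaps.

(a) Call the new lengths $l_i$, and let $h:L\to\RR$ be the additive map with
$h(\ell_i)=l_i$. It sends the old position of each block to its new one. The
vectors $(\ell_i,\ell_i^{\star})$ form a real basis of $\RR\times\CC$, so
\begin{equation*}
h(x)=\kappa\,x+\psi(x^{\star})\qquad(x\in L)
\end{equation*}
for some $\kappa\in\RR$ and some real linear $\psi:\CC\to\RR$. As
$x\to+\infty$ in $\Sigma$, we have $h(x)\to+\infty$ while $\psi(x^{\star})$
stays bounded. Hence $\kappa>0$. Let $\varphi$ be continuous, of compact
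support, and equal to $\psi/\kappa$ on $\Omega$. Then
$\kappa^{-1}h(\Sigma_i)=\varLambda_{\varphi}(\Omega_i)$ by
Theorem~\ref{thm:generic}, and likewise for the union.

(b) The lengths of the letters determine those of the blocks, and we rescale as
in (a). Each of the three sets is then a finite disjoint union
\begin{equation*}
X=\bigcup_j\bigl(\varLambda_{\varphi}(\Omega_{i_j})+s_j\bigr),
\end{equation*}
where $s_j$ is the offset of a letter within a block of type $i_j$. Choose
$t_j\in L$ such that the compact sets $W_j=\Omega_{i_j}+t_j^{\star}$ are
pairwise disjoint, and let $W=\bigcup_jW_j$. Define
$\vartheta(z)=\varphi(z-t_j^{\star})+s_j-t_j$ for $z\in W_j$, and extend
$\vartheta$ to a continuous function of compact support. Since
$\varLambda(W_j)=\Sigma_{i_j}+t_j$, we get $X=\varLambda_{\vartheta}(W)$.

In both parts, the windows satisfy the hypotheses of (D2) by
Theorem~\ref{thm:generic}. This proves pure point diffraction, a property which
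is not affected by rescaling.
\end{proof}

\smallskip
\noindent
\textsc{Remark}: Take unit bond lengths, and let $K\subset\ZZ$ be the set of
positions of the $3$s. Putting complex weights $u_1$ and $u_3$ on the two
letters gives the Dirac comb $u_1\delta_{\ZZ}+(u_3-u_1)\,\delta_K$. Its
autocorrelation is $|u_3-u_1|^2\,\gamma^{}_K$ plus a multiple of
$\delta_{\ZZ}$. So this comb is pure point diffractive as well, and the choice
$u_1=1$, $u_3=3$ is the numerical sequence Kol$(3,1)$ itself.

\begin{thebibliography}{99}
\small

\bibitem{Aki99}
S.~Akiyama,
``Self affine tiling and Pisot numeration system'',
in: \textit{Number Theory and its Applications (Kyoto, 1997)},
Kluwer, Dordrecht (1999), pp.\ 7--17.

\bibitem{ABBPT05}
S.~Akiyama, T.~Borb\'ely, H.~Brunotte, A.~Peth\H{o} and J.M.~Thuswaldner,
``Generalized radix representations and dynamical systems I'',
\textit{Acta Math.\ Hungar.} \textbf{108} (2005), 207--238.

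\bibitem{AM18}
S.~Akiyama and P.~Mercat,
``Yet another characterization of the Pisot substitution conjecture'';
arXiv:1810.03500.

\bibitem{AS07}
S.~Akiyama and K.~Scheicher,
``Symmetric shift radix systems and finite expansions'',
\textit{Math.\ Pannon.} \textbf{18} (2007), 101--124.

\bibitem{BL05}
M.~Baake and D.~Lenz,
``Deformation of Delone dynamical systems and pure point diffraction'',
\textit{J.\ Fourier Anal.\ Appl.} \textbf{11} (2005), 125--150;
numbering as in math/0404155.

\bibitem{BM04}
M.~Baake and R.V.~Moody,
``Weighted Dirac combs with pure point diffraction'',
\textit{J.\ Reine Angew.\ Math.} \textbf{573} (2004), 61--94.

\bibitem{BS04}
M.~Baake and B.~Sing,
``Kolakoski-(3,1) is a (deformed) model set'',
\textit{Canad.\ Math.\ Bull.} \textbf{47} (2004), 168--190;
math/0206098.

\bibitem{BD00}
G.~Bernuau and M.~Duneau,
``Fourier analysis of deformed model sets'',
in: \textit{Directions in Mathematical Quasicrystals},
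eds.\ M.~Baake and R.V.~Moody, AMS, Providence (2000), pp.\ 43--60.

\bibitem{CH26}
J.~Cassaigne and R.~Henry,
``Smooth sequences over two letters of same parity'';
arXiv:2611.38850.

\bibitem{FS92}
C.~Frougny and B.~Solomyak,
``Finite beta-expansions'',
\textit{Ergodic Theory Dynam.\ Systems} \textbf{12} (1992), 713--723.

\bibitem{Hof95}
A.~Hof,
``On diffraction by aperiodic structures'',
\textit{Commun.\ Math.\ Phys.} \textbf{169} (1995), 25--43.

\bibitem{Hol96}
M.~Hollander,
``Linear numeration systems, finite beta expansions, and discrete spectrum of
substitution dynamical systems'',
PhD thesis, University of Washington (1996).

\bibitem{Kol65}
W.~Kolakoski,
``Self generating runs, Problem 5304'',
\textit{Amer.\ Math.\ Monthly} \textbf{72} (1965), 674.

\bibitem{Lee07}
J.-Y.~Lee,
``Substitution Delone sets with pure point spectrum are inter-model sets'',
\textit{J.\ Geom.\ Phys.} \textbf{57} (2007), 2263--2285;
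math/0510425.

\bibitem{Pra99}
B.~Praggastis,
``Numeration systems and Markov partitions from self similar tilings'',
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{351} (1999), 3315--3349.

\bibitem{Rau82}
G.~Rauzy,
``Nombres alg\'ebriques et substitutions'',
\textit{Bull.\ Soc.\ Math.\ France} \textbf{110} (1982), 147--178.

\bibitem{Sch98}
M.~Schlottmann,
``Cut-and-project sets in locally compact Abelian groups'',
in: \textit{Quasicrystals and Discrete Geometry},
ed.\ J.~Patera, AMS, Providence (1998), pp.\ 247--264.

\bibitem{Sch00}
M.~Schlottmann,
``Generalized model sets and dynamical systems'',
in: \textit{Directions in Mathematical Quasicrystals},
eds.\ M.~Baake and R.V.~Moody, AMS, Providence (2000), pp.\ 143--159.

\bibitem{ST09}
A.~Siegel and J.M.~Thuswaldner,
``Topological properties of Rauzy fractals'',
\textit{M\'em.\ Soc.\ Math.\ France} \textbf{118} (2009).

\bibitem{SS02}
V.F.~Sirvent and B.~Solomyak,
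``Pure discrete spectrum for one-dimensional substitution systems of Pisot
type'',
\textit{Canad.\ Math.\ Bull.} \textbf{45} (2002), 697--710.

\end{thebibliography}
\end{document}
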